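\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Lc}{\Lambda_{\mathbb{P}}^{c}}
\newcommand{\Mc}{\mathcal{M}^{c}}
\newcommand{\Val}{\mathcal{V}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\kw}[1]{\mathbf{#1}}
\newcommand{\lab}[1]{\mathsf{#1}}
\newcommand{\letin}[3]{\kw{let}\ #1=#2\ \kw{in}\ #3}
\newcommand{\eqv}[1]{\sim_{\mathrm{#1}}}
\newcommand{\ctx}{\equiv_{\mathrm{ctx}}}
\newcommand{\How}{\mathrel{\mathcal{H}}}
\newcommand{\Hhat}{\mathrel{\widehat{\mathcal{H}}}}
\newcommand{\opleq}{\mathit{op}_{\leq}}

\title{On Compactness, Tests, and Full Abstraction}
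\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of the full abstraction theorem of Barthe,
Crubill\'e, Dal Lago and Gavazzo for a $\lambda$-calculus with continuous
sampling and \emph{continuous} primitives. Its core is the coincidence of
bisimilarity and testing equivalence on Feller-continuous labelled Markov
processes, which was originally obtained from descriptive set theory and
optimal transport. We derive it from one observation: if tests tell two
\emph{compact} sets of states apart, then finitely many tests do. The argument
puts no condition on the labels, and so yields a stronger statement. The
remaining steps to full abstraction, soundness included, are also proved from
the definitions.
\end{abstract}

\section{Introduction}

Two higher-order probabilistic programs can be compared by placing them in
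contexts, by looking for a bisimulation between them, or by submitting them to
modal formulas or tests. When programs sample real numbers, they form a
\emph{labelled Markov process} (LMP) in which every possible argument is a
label. There are then \emph{uncountably} many labels, and in that situation
formulas and tests may fail to characterize bisimilarity~\cite{FKP17}.

Barthe, Crubill\'e, Dal Lago and Gavazzo~\cite{BCDG22} showed that continuity
removes this obstacle. They proved that state bisimilarity, event bisimilarity,
logical equivalence and testing equivalence agree on every
\emph{Feller-continuous} LMP. They deduced that all four coincide with
contextual equivalence in a calculus $\Lc$ whose primitives are continuous.
Their proof restricts the process to a countable dense set of labels, applies
the logical characterization for countably many labels, and takes the
topological closure of the resulting relation. To see that this closure is a
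bisimulation, it passes to couplings by Monge--Kantorovich duality and applies
a stability theorem for optimal couplings twice, once for states and once for
labels.

Is this approximation needed? We show that it is not. One can check directly
that testing equivalence is a bisimulation, because success probabilities of
tests are continuous and closed under products. By continuity, finitely many
tests separate a compact subset of an invariant set from a compact subset of
its complement. By closure under products, the joint distribution of these
success probabilities after a transition is determined by further tests. This
is the whole argument, and it never lets a label vary.

\subsection{Organization and Contributions}

\begin{itemize}
\item Sections~\ref{s:calculus} and~\ref{s:lmp} recall the calculus and the
equivalences of~\cite{BCDG22}, and prove the easy inclusions between the
latter.
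\item Section~\ref{s:compact} proves that the four equivalences coincide, and
are closed, as soon as each transition kernel is Feller
(Theorem~\ref{t:lmp}). The labels form an arbitrary set, whereas~\cite{BCDG22}
also requires a Polish space of labels and continuity in the label.
\item Section~\ref{s:fa} proves full abstraction (Theorem~\ref{t:fa}). Feller
continuity of evaluation is reduced to dominated convergence, with no auxiliary
semantics. Soundness, which~\cite{BCDG22} takes from~\cite{DG19}, is proved by
Howe's method and a second use of compactness.
\end{itemize}
No result about LMPs or program equivalence is assumed. Besides basic measure
theory, we only use the two textbook facts stated in Section~\ref{s:compact}.

\section{The Stochastic $\lambda$-Calculus with Continuous Primitives}
\label{s:calculus}

\subsection{Syntax and Static Semantics}

The types, values and terms of $\Lc$ are
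\begin{align*}
\sigma,\tau &::= \alpha \mid \kw{real} \mid \textstyle\sum_{i\in I}\sigma_i
  \mid \sigma\to\tau \mid \mu\alpha.\sigma\\
U,V,W &::= x \mid r \mid (i,V) \mid \lambda x.M \mid \kw{fold}\,V\\
M,N &::= \kw{val}\,V \mid \kw{sample} \mid f(V_1,\dots,V_k) \mid VW
  \mid \kw{unfold}\,V\\
&\qquad \mid \kw{case}\ V\ \kw{of}\ \{(i,x)\Rightarrow M_i\}_{i\in I}
  \mid \letin{x}{M}{N}.
\end{align*}
Here $I\subseteq\mathbb{N}$ is finite, $r\in\RR$ is a \emph{numeral}, and $f$
ranges over a fixed countable set of continuous functions $\RR^k\to\RR$. This
set contains multiplication and a function $\opleq:\RR^2\to[0,1]$ such that
$\opleq(r,r')=1$ exactly when $r\leq r'$. We write $\kw{val}$ for the coercion
from values to terms, left implicit in~\cite{BCDG22}.

Typing follows the usual call-by-value rules for functions, sums and
iso-recursive types. Numerals, $\kw{sample}$, and the arguments and results of
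primitives have type $\kw{real}$. An \emph{expression} $E$ is a term or a
value. Expressions are well typed, carry their (closed) type, and are taken up
to renaming of bound variables.

\subsection{Dynamic Semantics}

The \emph{shape} of an expression is what remains when its numerals are erased.
There are countably many shapes, and the expressions of a given shape form a
copy of some $\RR^k$. With the disjoint union topology, the closed expressions
thus form a Polish space. The closed values of type $\sigma$ form a clopen
subspace $\Val_\sigma$, and $\Val_{\kw{real}}=\RR$.

A closed term is either $\kw{val}\,V$, or $\kw{sample}$, or a $\kw{let}$, or one
of the following \emph{redexes}:
\begin{gather*}
f(r_1,\dots,r_k)\to\kw{val}\,r,\quad
  \text{where $r$ is the value of $f$ at }(r_1,\dots,r_k);\\
(\lambda x.M)V\to M[V/x];\qquad \kw{unfold}\,(\kw{fold}\,V)\to\kw{val}\,V;\\
\kw{case}\ (j,V)\ \kw{of}\ \{(i,x)\Rightarrow M_i\}_{i\in I}\to M_j[V/x].
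\end{gather*}

\begin{definition}[Evaluation]
The sub-probability kernels $\sem{-}^n$, from closed terms of type $\sigma$ to
$\Val_\sigma$, are given by $\sem{M}^0=0$ and
\begin{gather*}
\sem{\kw{val}\,V}^{n+1}=\delta_V,\qquad
\sem{\kw{sample}}^{n+1}=\mathrm{Unif}[0,1],\qquad
\sem{M}^{n+1}=\sem{M'}^n\ \text{ if }M\to M',\\
\sem{\letin{x}{M}{N}}^{n+1}(A)=\int\sem{N[V/x]}^n(A)\;\sem{M}^n(dV).
\end{gather*}
They increase with $n$, and $\sem{M}=\sup_n\sem{M}^n$. By monotone convergence,
$\sem{-}$ satisfies the displayed equations with the indices removed.
\end{definition}

\subsection{Contextual Equivalence}

Two closed expressions are \emph{comparable} if they have the same type and are
both terms or both values. For comparable $E,E'$, we write $E\ctx E'$ if
$\sem{C[E]}=\sem{C[E']}$ for every closed context $C$ of type $\kw{real}$ whose
hole accepts them.

\section{On Labelled Markov Processes and Their Equivalences}\label{s:lmp}

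\subsection{Four Equivalences}

An LMP consists of a measurable space $(S,\Sigma)$ of states, a set of labels,
and a sub-probability kernel $h_a$ on $S$ for each label $a$. For bounded
measurable $g$ we put $(h_ag)(s)=\int g(y)\,h_a(s,dy)$. Given an equivalence
relation $R$ on $S$, a set is \emph{$R$-invariant} if it is a union of
$R$-classes.

\begin{definition}[Bisimilarities]
A \emph{state bisimulation} is an equivalence relation $R$ such that
$s\mathrel{R}s'$ implies $h_a(s,A)=h_a(s',A)$ for every label $a$ and every
$R$-invariant $A\in\Sigma$. We write $s\eqv{state}s'$ if some state
bisimulation relates $s$ and $s'$.

An \emph{event bisimulation} is a $\sigma$-algebra $\mathcal{E}\subseteq\Sigma$
such that $h_a(\cdot,A)$ is $\mathcal{E}$-measurable for every $a$ and every
$A\in\mathcal{E}$. We write $s\eqv{event}s'$ if $s$ and $s'$ belong to the same
members of some event bisimulation.
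\end{definition}

\begin{definition}[Formulas and Tests]
Formulas are $\phi::=\top\mid\phi\wedge\phi\mid\langle a\rangle_q\phi$, with
$q\in\QQ\cap[0,1]$. They denote the sets
\[
\sem{\top}=S,\qquad \sem{\phi\wedge\psi}=\sem{\phi}\cap\sem{\psi},\qquad
\sem{\langle a\rangle_q\phi}=\{s\mid h_a(s,\sem{\phi})>q\}.
\]
Tests are $t::=\omega\mid t\wedge t\mid a\cdot t$. Their success probabilities
$P_t:S\to[0,1]$ are
\[
P_\omega=1,\qquad P_{t\wedge t'}=P_tP_{t'},\qquad P_{a\cdot t}=h_aP_t.
\]
We write $s\eqv{logic}s'$ if $s$ and $s'$ satisfy the same formulas, and
$s\eqv{test}s'$ if $P_t(s)=P_t(s')$ for all $t$. From now on, $\sim$ abbreviates
$\eqv{test}$.
\end{definition}

\subsection{The Easy Inclusions}

The following is standard~\cite{DDLP06,BMOW05}.

\begin{lemma}\label{l:easy}
In every LMP,
${\eqv{state}}\subseteq{\eqv{event}}\subseteq{\eqv{logic}}\subseteq{\eqv{test}}$.
\end{lemma}

\begin{proof}
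If $R$ is a state bisimulation, the $R$-invariant measurable sets form an event
bisimulation, since for each such set $A$ the function $h_a(\cdot,A)$ is
measurable and constant on $R$-classes. This gives the first inclusion. The
second holds because every event bisimulation contains every $\sem{\phi}$, by
induction on $\phi$.

For the third, let $\mathcal{E}$ be the $\sigma$-algebra generated by the sets
$\sem{\phi}$. The sets $A$ for which $h_a(\cdot,A)$ is $\mathcal{E}$-measurable
form a Dynkin system containing the $\pi$-system of all $\sem{\phi}$, and hence
containing $\mathcal{E}$. So $h_a$ preserves $\mathcal{E}$-measurability of
bounded functions, and every $P_t$ is $\mathcal{E}$-measurable by induction.
Logically equivalent states belong to the same members of $\mathcal{E}$, so no
$P_t$ distinguishes them.
\end{proof}

\subsection{An LMP for $\Lc$}

\begin{definition}\label{d:mc}
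The states of the LMP $\Mc$ are the closed expressions, with their Borel
$\sigma$-algebra. Its labels are the closed types $\sigma$, the closed values
$U$, and the symbols $\lab{eval}$, $\lab{leq}_q$ ($q\in\QQ$), $\lab{case}_i$ and
$\lab{unfold}$. Its transitions are
\begin{align*}
h_\sigma(E)&=\delta_E\quad\text{if }E:\sigma, &
h_U(V)&=\delta_{VU}\quad\text{if }V:\sigma\to\tau\text{ and }U:\sigma,\\
h_{\lab{eval}}(M)&=\sem{M}, &
h_{\lab{leq}_q}(r)&=\opleq(r,q)\,\delta_r,\\
h_{\lab{case}_i}((i,V))&=\delta_V, &
h_{\lab{unfold}}(\kw{fold}\,V)&=\delta_V,
\end{align*}
and $h_a(E)=0$ in all other cases.
\end{definition}

\section{Compactness to the Rescue}\label{s:compact}

\begin{definition}
An LMP is \emph{Feller} if $S$ is a Polish space with its Borel
$\sigma$-algebra, and $h_ag$ is continuous for every label $a$ and every bounded
continuous $g:S\to\RR$.
\end{definition}

In other words, each map $s\mapsto h_a(s)$ is weakly continuous. This is the
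first of the two conditions that define Feller-continuous LMPs
in~\cite{BCDG22}, so the theorem below applies to all of those. We need two
classical facts.
\begin{description}
\item[Inner regularity.] If $\mu$ is a finite Borel measure on a Polish space
and $A$ is Borel, then $\mu(A)=\sup\{\mu(K)\mid K\subseteq A\text{ compact}\}$
\cite[Theorem~17.11]{Kec95}.
\item[Moments.] Two finite Borel measures on $[0,1]^n$ that give the same
integral to every monomial, including $1$, are equal. Indeed, polynomials are
uniformly dense in the continuous functions by the Weierstrass theorem.
\end{description}

\begin{theorem}\label{t:lmp}
In a Feller LMP with an arbitrary set of labels, $\eqv{test}$ is a state
bisimulation and a closed subset of $S\times S$, and
\[
{\eqv{state}}={\eqv{event}}={\eqv{logic}}={\eqv{test}}.
\]
\end{theorem}

\begin{proof}
Every $P_t$ is continuous, by induction on $t$, so $\sim$ is closed. By
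Lemma~\ref{l:easy}, it remains to show that $\sim$ is a state bisimulation. Let
$s\sim s'$, fix a label $a$, and put $\mu=h_a(s)$ and $\nu=h_a(s')$. For every
test $t$,
\begin{equation}\label{e:agree}
\int P_t\,d\mu=P_{a\cdot t}(s)=P_{a\cdot t}(s')=\int P_t\,d\nu .
\end{equation}

Let $A$ be a $\sim$-invariant Borel set, and let $K\subseteq A$ and
$L\subseteq S\setminus A$ be compact. No point of $K$ is equivalent to a point
of $L$, so the open sets $\{(y,z)\mid P_t(y)\neq P_t(z)\}$ cover $K\times L$.
A finite subcover gives tests $t_1,\dots,t_n$ such that the continuous map
\[
p=(P_{t_1},\dots,P_{t_n}):S\to[0,1]^n
\]
sends $K$ and $L$ to disjoint compact sets.

Every monomial in $P_{t_1},\dots,P_{t_n}$ is itself some $P_t$. By
\eqref{e:agree}, the image measures $p_*\mu$ and $p_*\nu$ have the same moments,
and are therefore equal. Hence
\[
\mu(K)\;\leq\;(p_*\mu)(p(K))\;=\;(p_*\nu)(p(K))\;\leq\;\nu(S\setminus L).
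\]
Take the supremum over $K$ and the infimum over $L$. Inner regularity gives
$\mu(A)\leq\nu(A)$, and the reverse inequality follows by symmetry.
\end{proof}

\section{Full Abstraction for $\Lc$}\label{s:fa}

We now check that $\Mc$ is Feller, and then compare $\sim$ with $\ctx$, one
direction at a time.

\subsection{Evaluation is Feller}

As observed in~\cite{BCDG22}, numerals have no influence on the control flow of
$\Lc$. A program therefore either diverges, or returns a continuous function of
its numerals and of a fixed number of samples.

To state this, call a map $\vec r\in\RR^k\mapsto E(\vec r)$ a
\emph{$k$-family} if all the expressions $E(\vec r)$ have the same shape and
their numerals are continuous functions of $\vec r$. Families are closed under
taking subexpressions and under substitution. Since primitives are continuous,
the reducts of a family of redexes form a family too.

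\begin{lemma}\label{l:family}
Let $M$ be a $k$-family of closed terms. Either $\sem{M(\vec r)}=0$ for all
$\vec r$, or there are $m\geq0$ and a $(k+m)$-family $V$ of closed values such
that, for all $\vec r$, the measure $\sem{M(\vec r)}$ is the law of
$V(\vec r,\vec u)$ for $\vec u$ uniform in $[0,1]^m$.
\end{lemma}

\begin{proof}
We first prove this for $\sem{-}^n$, by induction on $n$, for all $k$ and $M$
at once. For $n=0$ the first alternative holds. At stage $n+1$, the case
$\kw{val}\,V(\vec r)$ holds with $m=0$, and the case $\kw{sample}$ with $m=1$
and $V(\vec r,u)=u$. For redexes, apply the induction hypothesis to the
reducts.

For $\letin{x}{M_1(\vec r)}{M_2(\vec r)}$, apply it to $M_1$. If it yields a
family $V_1(\vec r,\vec u)$, apply it again to the family
$(\vec r,\vec u)\mapsto M_2(\vec r)[V_1(\vec r,\vec u)/x]$. If either
application yields zero, then $\sem{M(\vec r)}^{n+1}=0$ for all $\vec r$.
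Otherwise the second yields a family $V_2(\vec r,\vec u,\vec v)$, which is the
required one by Fubini's theorem.

If the first alternative holds for every $n$, it holds for $\sem{-}$. If the
second holds for some $n$, then $\sem{M(\vec r)}^n\leq\sem{M(\vec r)}$ already
has mass $1$, so the two measures are equal.
\end{proof}

\begin{proposition}\label{p:feller}
The LMP $\Mc$ is Feller.
\end{proposition}

\begin{proof}
Let $g$ be bounded and continuous. It suffices to check continuity of $h_ag$ on
the states of one shape, which form a family $E(\vec r)$. By
Lemma~\ref{l:family} and Definition~\ref{d:mc}, the function
$\vec r\mapsto(h_ag)(E(\vec r))$ is either zero or of the form
\[
\int_{[0,1]^m}g(V(\vec r,\vec u))\,d\vec u\quad(a=\lab{eval}),
\qquad\qquad
w(\vec r)\,g(E'(\vec r))\quad(a\neq\lab{eval}),
\]
where $V$ and $E'$ are families and $w$ is $1$ or $\opleq(\cdot,q)$. Both forms
are continuous, the first by dominated convergence.
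\end{proof}

\subsection{Completeness}

Following~\cite{CD14,BCDG22}, we turn tests into programs. We read the success
probability as the \emph{mean} of the output, so that the programs simply
transcribe the definition of $P_t$.

\begin{proposition}\label{p:complete}
For comparable $E,E'$, if $E\ctx E'$ then $E\sim E'$.
\end{proposition}

\begin{proof}
Write $M*N$ for $\letin{y}{M}{\letin{z}{N}{y\cdot z}}$. For a test $t$ and a
possibly open expression $E$, define a term $T_t(E)$ of type $\kw{real}$ as
follows, all bound variables being fresh:
\begin{align*}
T_\omega(E)&=\kw{val}\,1, &
T_{t\wedge t'}(E)&=T_t(E)*T_{t'}(E),\\
T_{\sigma\cdot t}(E)&=T_t(E)\quad\text{if }E:\sigma, &
T_{U\cdot t}(V)&=T_t(VU),\\
T_{\lab{eval}\cdot t}(M)&=\letin{x}{M}{T_t(x)}, &
T_{\lab{leq}_q\cdot t}(V)&=\opleq(V,q)*T_t(V),
\end{align*}
\vspace{-2em}
\begin{align*}
T_{\lab{unfold}\cdot t}(V)&=\letin{x}{\kw{unfold}\,V}{T_t(x)},\\
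T_{\lab{case}_i\cdot t}(V)&=\kw{case}\ V\ \kw{of}\
 \{(i,x)\Rightarrow T_t(x);\ (j,x)\Rightarrow\kw{val}\,0\text{ for }j\neq i\}.
\end{align*}
When no clause applies with the right types, $T_{a\cdot t}(E)=\kw{val}\,0$. The
choice of clause depends on $E$ only through its type and whether it is a term
or a value, so $T_t(E)[V/x]=T_t(E[V/x])$.

Comparing these clauses with Definition~\ref{d:mc}, induction on $t$ shows that
for closed $E$ the measure $\sem{T_t(E)}$ is concentrated on $[0,1]$, and that
its mean $\int r\,\sem{T_t(E)}(dr)$ is $P_t(E)$. Here we use that the mean of
$M*N$ is the product of the means, and that the mean of $\letin{x}{M}{N}$ is the
integral against $\sem{M}(dV)$ of the mean of $N[V/x]$.

If $E\ctx E'$ are values, the context $\letin{x}{\kw{val}\,[\cdot]}{T_t(x)}$ now
gives $P_t(E)=P_t(E')$. If they are terms, the context
$\letin{x}{[\cdot]}{T_t(x)}$ shows that they agree on $\lab{eval}\cdot t$. They
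then agree on all tests by induction, since the only other label enabled at a
term is its type, which leaves it unchanged.
\end{proof}

\subsection{Soundness}

We use Howe's method~\cite{How96}. Extend $\sim$ to open expressions: for two
terms, or two values, of the same type in an environment $\Gamma$, let
$E\sim^\circ E'$ mean that $E\gamma\sim E'\gamma$ for every substitution
$\gamma$ of closed values for $\Gamma$.

\begin{definition}[Howe's Relation]
Let $\How$ be the least relation between two terms, or two values, of the same
type in the same environment, such that
\[
E\Hhat E'\ \text{ and }\ E'\sim^\circ E''\quad\text{imply}\quad E\How E''.
\]
Here $E\Hhat E'$ means that $E$ and $E'$ have the same outermost constructor,
with the same variable, numeral, tag or primitive if there is one, and that
their corresponding immediate subexpressions are related by $\How$.
\end{definition}

The first lemma collects the usual syntactic properties of this relation.

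\begin{lemma}\label{l:howe}\leavevmode
\begin{enumerate}
\item $\How$ is reflexive and contains $\Hhat$. Moreover,
$E\How E'\sim^\circ E''$ implies $E\How E''$.
\item If $E\How E'$, and $V\How W$ are closed values of the type of $x$, then
$E[V/x]\How E'[W/x]$.
\item Let $V\How W$ be closed values. If $V$ is a numeral, then $W=V$. If $V$ is
$(i,V')$ or $\kw{fold}\,V'$, then $W$ is respectively $(i,W')$ or
$\kw{fold}\,W'$, with $V'\How W'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Reflexivity of $\sim^\circ$ gives ${\Hhat}\subseteq{\How}$, from which
reflexivity of $\How$ follows by structural induction. Transitivity of
$\sim^\circ$ gives the last claim.

(2) Like $\sim^\circ$, the relation $\How$ is preserved when the environment is
enlarged. Argue by induction on the derivation $E\Hhat E''\sim^\circ E'$. We
have $E[V/x]\How E''[W/x]$, by assumption if $E=x$, and by the induction
hypothesis and ${\Hhat}\subseteq{\How}$ otherwise. Since
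$E''[W/x]\sim^\circ E'[W/x]$, we conclude by (1).

(3) If $V=r$, then $r\sim W$. Numerals $r_1<r_2$ are distinguished by
$\lab{leq}_q\cdot\omega$ for any rational $q$ with $r_1<q<r_2$, so $W=r$. If
$V=(i,V')$, then $(i,U)\sim W$ for some $U$ with $V'\How U$. The test
$\lab{case}_i\cdot\omega$ forces $W=(i,W')$, and the tests $\lab{case}_i\cdot t$
give $U\sim W'$. So $V'\How W'$ by (1). For $\kw{fold}$, use the label
$\lab{unfold}$ in the same way.
\end{proof}

For $A\subseteq\Val_\sigma$, let
$\mathcal{H}[A]=\{W\in\Val_\sigma\mid V\How W\text{ for some }V\in A\}$. For
sub-probability measures on $\Val_\sigma$, write $\mu\preceq\nu$ if
\[
\mu(A)\leq\nu(B)\qquad
\text{for all Borel }A,B\subseteq\Val_\sigma\text{ with }\mathcal{H}[A]\subseteq B.
\]
This definition does not require $\How$ to be measurable. The one delicate
point is that $\preceq$ absorbs $\sim$ on the right, and compactness settles it.

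\begin{lemma}\label{l:absorb}
If $\mu\preceq\sem{N}$ and $N\sim N'$ are closed terms of type $\sigma$, then
$\mu\preceq\sem{N'}$.
\end{lemma}

\begin{proof}
By Proposition~\ref{p:feller} and Theorem~\ref{t:lmp}, $\sim$ is a closed state
bisimulation. Let $A,B$ be Borel with $\mathcal{H}[A]\subseteq B$, and let
$L\subseteq\Val_\sigma\setminus B$ be compact. The set $D$ of states equivalent
to no point of $L$ is $\sim$-invariant. It is also open: if $s_n\to s$ and
$s_n\sim l_n\in L$, then a subsequence of $(l_n)$ converges to some $l\in L$,
and $s\sim l$.

Moreover $\mathcal{H}[A]\subseteq D$, because $V\in A$ and $V\How W\sim l\in L$
would give $l\in\mathcal{H}[A]\subseteq B$. The bisimulation property at the
label $\lab{eval}$ therefore yields
\[
\mu(A)\leq\sem{N}(D\cap\Val_\sigma)=\sem{N'}(D\cap\Val_\sigma)
\leq\sem{N'}(\Val_\sigma\setminus L).
\]
By inner regularity, the infimum of the right side over $L$ is $\sem{N'}(B)$.
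\end{proof}

\begin{lemma}\label{l:key}
If $M\How N$ are closed terms, then $\sem{M}\preceq\sem{N}$.
\end{lemma}

\begin{proof}
It suffices to prove $\sem{M}^n\preceq\sem{N}$ for all $n$. We use induction on
$n$, for all $M\How N$ at once; the case $n=0$ is trivial. At stage $n+1$,
Lemma~\ref{l:absorb} allows us to assume $M\Hhat N$.
\begin{itemize}
\item If $M=\kw{val}\,V$, then $N=\kw{val}\,W$ with $V\How W$, and
$\delta_V\preceq\delta_W$.

\item If $M$ is $\kw{sample}$ or $f(r_1,\dots,r_k)$, then $N=M$, using
Lemma~\ref{l:howe}(3). The claim follows from $\sem{M}^{n+1}\leq\sem{M}$ and
$A\subseteq\mathcal{H}[A]$.

\item If $M$ is a $\kw{case}$ or an $\kw{unfold}$, then
Lemma~\ref{l:howe}(1--3) gives $M\to M'$ and $N\to N'$ with $M'\How N'$. So
$\sem{M}^{n+1}=\sem{M'}^n\preceq\sem{N'}=\sem{N}$.

\item If $M=(\lambda x.M_0)U$, then $N=WU'$ with $\lambda x.M_0\How W$ and
$U\How U'$. By definition of $\How$, there is $N_0$ with $M_0\How N_0$ and
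$\lambda x.N_0\sim W$. Lemma~\ref{l:howe}(2) and the induction hypothesis give
\[
\sem{M}^{n+1}=\sem{M_0[U/x]}^n\preceq\sem{N_0[U'/x]}=\sem{(\lambda x.N_0)U'}.
\]
The tests $U'\cdot t$ show that $(\lambda x.N_0)U'\sim WU'$, and
Lemma~\ref{l:absorb} concludes.

\item If $M=(\letin{x}{M_1}{M_2})$, then $N=(\letin{x}{N_1}{N_2})$ with
$M_1\How N_1$ and $M_2\How N_2$. Given Borel $A,B$ with
$\mathcal{H}[A]\subseteq B$, consider the Borel functions
\[
F(V)=\sem{M_2[V/x]}^n(A),\qquad G(W)=\sem{N_2[W/x]}(B).
\]
By Lemma~\ref{l:howe}(2) and the induction hypothesis, $V\How W$ implies
$F(V)\leq G(W)$. Thus $\mathcal{H}[\{F>c\}]\subseteq\{G>c\}$ for every $c$.
Since $\sem{M_1}^n\preceq\sem{N_1}$,
\[
\sem{M}^{n+1}(A)=\int_0^1\sem{M_1}^n\{F>c\}\,dc
\leq\int_0^1\sem{N_1}\{G>c\}\,dc=\sem{N}(B).\qedhere
\]
\end{itemize}
\end{proof}

\begin{theorem}[Full Abstraction]\label{t:fa}
On the closed terms of any type of $\Lc$, and on the closed values of any type,
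\[
{\eqv{state}}={\eqv{event}}={\eqv{logic}}={\eqv{test}}={\ctx},
\]
where the first four relations are those of $\Mc$.
\end{theorem}

\begin{proof}
The first four relations coincide by Proposition~\ref{p:feller} and
Theorem~\ref{t:lmp}, and they contain $\ctx$ by Proposition~\ref{p:complete}.

Conversely, let $E\sim E'$ be comparable, and let $C$ be a context of type
$\kw{real}$ for them. By Lemma~\ref{l:howe}(1), we have $E\How E'$ in every
environment, and then $C[E]\How C[E']$ by induction on $C$. On numerals, $\How$
is equality by Lemma~\ref{l:howe}(3). So Lemma~\ref{l:key} gives
$\sem{C[E]}(A)\leq\sem{C[E']}(A)$ for every Borel $A\subseteq\RR$. Exchanging
$E$ and $E'$ gives equality.
\end{proof}

\section{Related Work}

Theorem~\ref{t:fa} is due to Barthe et al.~\cite{BCDG22}, as is
Theorem~\ref{t:lmp} under their additional hypotheses on labels. The calculus,
its LMP, and the choice of Feller continuity as the relevant condition are all
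taken from their paper. They also show that event bisimilarity becomes unsound
when discontinuous comparisons are allowed.

For analytic state spaces and countably many labels, the logical
characterization of bisimilarity goes back to Desharnais, Edalat and
Panangaden~\cite{DEP02}, and rests on the theory of analytic sets. Fijalkow,
Klin and Panangaden~\cite{FKP17} streamlined its proof. They also extended it to
uncountably many labels under a different continuity assumption, which concerns
the probabilities of individual measurable sets. Event bisimilarity, and the
argument for Lemma~\ref{l:easy}, come from Danos et al.~\cite{DDLP06}.

The tests we use are those of van Breugel et al.~\cite{BMOW05}, after Larsen and
Skou~\cite{LS91}. Viewing tests as generators of a commutative algebra of
functions is an idea of Mislove et al.~\cite{MOPW04}, who obtain a universal LMP
as the spectrum of such an algebra. Combining compact sets with polynomial
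approximation is the classical way to prove that a point-separating algebra of
bounded continuous functions determines measures~\cite[Section~3.4]{EK86}. Our
proof of Theorem~\ref{t:lmp} adapts that argument to an algebra which only
separates equivalence classes.

On the side of programs, Lemma~\ref{l:family} takes the place of the modular
semantics of~\cite{BCDG22} and of its results on composing Feller kernels. It
treats a program as a function of its random draws, as sampling-based semantics
does~\cite{BDGS16}. Completeness by compiling tests into contexts is due, in the
discrete case, to Crubill\'e and Dal Lago~\cite{CD14}. Soundness of applicative
bisimilarity under continuous sampling is a result of Dal Lago and
Gavazzo~\cite{DG19}. Our proof of it follows the usual plan of Howe's method for
effects~\cite{How96,DGL17}, and $\preceq$ is a known lifting of relations to
measures~\cite{KSU18}. What continuity adds is the short proof of
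Lemma~\ref{l:absorb}.

\section{Conclusion}

Full abstraction for $\Lc$ can be proved without couplings, analytic sets, or a
reduction to countably many labels. Once tests are continuous, their number is
irrelevant: measures are approximated on compact sets, and two compact sets
with no equivalent points are separated by finitely many tests. The same
argument shows that, of the two continuity conditions in the definition of a
Feller-continuous LMP, continuity in the state is the only one needed.

\end{document}
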